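\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\co{\colon\thinspace}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2}
\newcommand{\Et}{\widetilde{\mathrm{E}}_2}
\newcommand{\PSL}{\mathrm{PSL}_2\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dev}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\orh}{\overline{\rho}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
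\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Moduli of Contact Circles via a Liouville Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \tableofcontents}

\vspace{1cm}

Geiges and Gonzalo\footnote{{\it 2020 MSC:} 53D35 (Primary); 58D27, 58J05,
57S30 (Secondary)} proved in~\cite{gego02} that the Teichm\"uller space of
taut contact circles on a compact left-quotient of $\SLt$ or $\Et$ is a space
of representations of the fundamental group. The central point is that every
such contact circle is conformal to a locally homogeneous one. They take this
from~\cite{gego95}, where it is obtained by way of the Enriques--Kodaira
classification of complex surfaces.

This note gives a direct proof of their theorem. We find the conformal factor
by solving one scalar elliptic equation on the $3$-manifold, and an integration
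by parts shows that the solution has all the required properties. No complex
surfaces are needed, and the same argument serves for both geometries.

\section{Definitions and previous results}
\label{section:defs}

Manifolds are smooth and connected. We write a pair of real $1$-forms as one
complex form $\omega=\omega_1+i\omega_2$. The following notions come from
\cite{gego95,gego02}.

\begin{defn}
A complex $1$-form $\omega$ on a $3$-manifold is a {\bf taut contact circle}
if $\omega\wedge d\omega=0$ and $\omega_1\wedge d\omega_1$ vanishes nowhere.
Its {\bf conformal class} consists of the forms $e^u\omega$ with $u$ a real
function, and its {\bf homothety class} of the forms $e^{u+i\tau}\omega$ with,
in addition, $\tau$ a real constant.

A taut contact circle is a {\bf $K$-Cartan structure}, $K\in\RR$, if there is
a real $1$-form $\omega_3$ with
\begin{equation}
\label{eqn:cartan}
d\omega=i\omega_3\wedge\omega,\qquad d\omega_3=K\,\omega_1\wedge\omega_2 .
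\end{equation}
\end{defn}

In that case $\omega_1\wedge\omega_2\wedge\omega_3=\omega_1\wedge d\omega_1$,
so the $\omega_j$ form a coframe, and $\omega$ determines~$\omega_3$.

For $K=-1$ and $K=0$, the equations (\ref{eqn:cartan}) are the Maurer--Cartan
equations of the universal cover $\SLt$ of $\PSL$ and of the universal cover
$\Et$ of the group of planar motions, respectively. Let $\G$ be one of these
two groups, and fix on it a left-invariant $K$-Cartan structure
$\alpha=\alpha_1+i\alpha_2$, with third form $\alpha_3$ and dual frame
$e_1,e_2,e_3$. Write $L_g$ for left multiplication by $g$ and $R_\tau$ for the
flow of~$e_3$. These maps commute, and $R_\tau^*\alpha=e^{i\tau}\alpha$.

The centre of $\SLt$ is the kernel of the projection to $\PSL$. It is
generated by $\zeta=\exp(2\pi e_3)$, so that $R_{2\pi}=L_\zeta$. The group
$\Et$ is $\CC\times\RR$ with
\[ (z,\theta)(z',\theta')=(z+e^{i\theta}z',\theta+\theta'),\qquad
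\alpha=e^{-i\theta}dz,\qquad \alpha_3=-d\theta .\]
Its left multiplications are Euclidean isometries of $\RR^3$. The
{\bf scalings} $(z,\theta)\mapsto(cz,\theta)$, $c>0$, are automorphisms that
multiply $\alpha$ by~$c$.

By a {\bf lattice} we mean a discrete, cocompact subgroup. Besides textbook
differential geometry and linear elliptic theory, the proof of the main theorem
uses three classical results. None of them concerns contact forms.

\begin{itemize}
\item[(B)] In a lattice of isometries of $\RR^3$, the translations form a
subgroup $\ZZ^3$ of finite index. Every isomorphism between two such lattices
is conjugation by an affine map. (Bieberbach; see \cite[Chapter~I]{char86}.)

\item[(F)] A lattice in $\SLt$ projects to a lattice in $\PSL$
\cite[Thm.~4.15]{scot83}. A lattice in $\PSL$ has trivial centraliser and
contains a closed surface group of genus $\geq 2$ with finite index. Every
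isomorphism between lattices in $\PSL$ is conjugation by a diffeomorphism of
$\HH^2$, possibly orientation reversing. (This is Nielsen's theorem for
$2$-orbifolds; see \cite{macb67,zvc80}.)

\item[(W)] A diffeomorphism of a compact left-quotient of $\G$ that is
homotopic to the identity is isotopic to the identity.
(Waldhausen~\cite{wald68}, Scott~\cite{scot85}, Boileau--Otal~\cite{boot91};
see also the introduction of~\cite{mcso13}.)
\end{itemize}

\section{Deformation spaces}
\label{section:deform}

Let $M=\pi\backslash\G$, where $\pi\subset\G$ is a lattice, and let $\Cc(M)$
be the set of homothety classes of taut contact circles on~$M$. The group
$\Diff(M)$ and its identity component $\Diff_0(M)$ act on it by pull-back.

\begin{defn}
The {\bf Teichm\"uller space} and the {\bf moduli space} are
\[ \T(M)=\Cc(M)/\Diff_0(M),\qquad \M(M)=\Cc(M)/\Diff(M).\]
The {\bf Weil space} $\R(\pi,\G)$ consists of the isomorphisms from $\pi$ onto
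lattices in~$\G$. Dividing it by conjugations in $\G$, and for $\G=\Et$ also by
scalings, gives the {\bf algebraic Teichm\"uller space} $\T^{\alg}(M)$.
\end{defn}

We give these spaces the quotient topologies coming from the
$C^\infty$-topology on forms and from pointwise convergence of
representations. The theorem to be proved is \cite[Thm.~2.6]{gego02}.

\begin{thm}[Geiges--Gonzalo]
\label{thm:main}
For every compact left-quotient $M=\pi\backslash\G$ of $\G=\SLt$ or $\G=\Et$,
holonomy defines homeomorphisms
\[ \T(M)\cong\T^{\alg}(M),\qquad \M(M)\cong\T^{\alg}(M)/\Out(\pi).\]
\end{thm}

We keep the plan of \cite{gego02}, which is to choose a $K$-Cartan structure in
each homothety class and develop it into~$\G$. We also quote (F) and (W), as
that paper does; Remark~\ref{rem:W} explains why (W) cannot be avoided. No
result of \cite{gego95} or \cite{gego02} is assumed.

The main change is in Section~\ref{section:liouville}. In \cite{gego02} the
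Cartan structure and the developing map are supplied by
\cite[Thms.~1.6 and~7.4]{gego95}, and uniqueness is proved separately for each
geometry. Here existence and uniqueness both follow from
Proposition~\ref{prop:liouville}. Section~\ref{section:weil} then completes the
proof with a double quotient argument. It does without the classification of
Seifert manifolds, the list of left-quotients of $\Et$, and Neuwirth's theorem,
all of which are used in~\cite{gego02}. The last two sections are not part of
the proof; they recover the explicit descriptions of the deformation spaces.

The closest other work is the classification of transversely holomorphic flows
by Brunella~\cite{brun96} and Ghys~\cite{ghys96}. It applies to the kernel of a
taut contact circle, see~\cite{gego16}, but it too depends on the
classification of complex surfaces.

Several ideas below are adapted from elsewhere. Lemma~\ref{lem:conj} describes
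conjugate $1$-forms for the complex structure on $M\times\RR$ introduced
in~\cite{gego95}, and identity~(\ref{eqn:stokes}) reflects the
anti-self-duality of primitive $(1,1)$-forms. Solving only the trace of a
curvature equation, and recovering the rest by integration, is the method of
uniformisation due to Hitchin~\cite{hitc87} and Simpson~\cite{simp88}. The
constant $c$ in the proof of Theorem~\ref{thm:unif} is an analogue of
Gauduchon's degree~\cite{gaud84}. We determine its sign by imitating Kodaira's
inequality $b_1\leq 2h^{1,0}+1$, see \cite[Chapter~IV]{bhpv04}; the closed
transversely holomorphic $1$-forms that this produces also play a part
in~\cite{ghys96}. Equations of our type were solved by
Kazdan--Warner~\cite{kawa74} and, with a first order term, by
Angella--Calamai--Spotti~\cite{acs17}. Lemma~\ref{lem:lift} combines the action
of diffeomorphisms on the unit tangent bundle, as in~\cite{gego12}, with a
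translation along the fibres familiar from Seifert theory, cf.~\cite{klr85}.

\section{Cartan structures and a Liouville equation}
\label{section:liouville}

In this section $M$ may be any closed $3$-manifold.

\begin{thm}
\label{thm:unif}
Suppose that some finite cover of $M$ has first Betti number at least~$3$.

{\rm (a)} Every taut contact circle on $M$ is conformal to a $K$-Cartan
structure with $K=-1$ or $K=0$.

{\rm (b)} Two $K$-Cartan structures in the same conformal class coincide if
$K=-1$, and differ by a constant factor if $K=0$.
\end{thm}

Fix a taut contact circle $\omega$ on~$M$.

\begin{lem}
\label{lem:frame}
There are a real function $f$ and a real $1$-form $\eta$ such that
$\omega_1,\omega_2,\eta$ is a coframe and
$d\omega=(f+i)\,\eta\wedge\omega$.
\end{lem}

\begin{proof}
Every non-zero constant combination of $\omega_1,\omega_2$ is a contact form.
So these two forms are pointwise independent, $M$ is orientable, and some
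$\eta_0$ completes them to a coframe. Since $\omega\wedge d\omega=0$, we have
$d\omega=(\lambda\eta_0+\mu\overline{\omega})\wedge\omega$ with complex
functions $\lambda,\mu$. Then
$\omega_1\wedge d\omega_1=\mathrm{Im}(\lambda)\,
\omega_1\wedge\omega_2\wedge\eta_0$, so after rescaling $\eta_0$ we may assume
$\lambda=f+i$. Take
$\eta=\eta_0+2\,\mathrm{Re}(\mu\overline{\omega}/\lambda)$.
\end{proof}

Let $X_1,X_2,X_3$ be the frame dual to $\omega_1,\omega_2,\eta$. Write
$a_j=a(X_j)$ for a $1$-form $a$, and $t_j=X_jt$ for a function~$t$. Put
\[ \vol=\omega_1\wedge\omega_2\wedge\eta,\qquad k=d\eta(X_1,X_2),\qquad
\kappa=k(1+f^2)-f_3 .\]
Lemma~\ref{lem:frame} gives $d\omega(X_1,X_2)=0$ and
$d(\omega_1\wedge\omega_2)=2f\,\vol$. The rest of the section is based on one
computation.

\begin{lem}
\label{lem:conj}
Let $s\in\RR$, and let $a$ be a closed real $1$-form on an open subset of~$M$.
There is exactly one pair $(t,b)$, consisting of a real function and a real
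$1$-form, such that
\begin{equation}
\label{eqn:conj}
(s+it)\,d\omega=(a+ib)\wedge\omega .
\end{equation}
It satisfies $t=sf-a_3$ and
\begin{equation}
\label{eqn:db}
db=(t_1+ft_2)\,\omega_2\wedge\eta+(t_2-ft_1)\,\eta\wedge\omega_1
+\bigl(t_3+D(s,a)\bigr)\,\omega_1\wedge\omega_2 ,
\end{equation}
where $D(s,a)=X_1a_1+X_2a_2+X_3a_3-kfa_3+s\kappa$.
\end{lem}

\begin{proof}
In components, (\ref{eqn:conj}) says that $(s+it)(f+i)=a_3+ib_3$ and
$a_2+ib_2=i(a_1+ib_1)$. The only solution is
\[ t=sf-a_3,\qquad b=a_1\omega_2-a_2\omega_1+(s+ft)\,\eta .\]
Write $db=B_1\,\omega_2\wedge\eta+B_2\,\eta\wedge\omega_1
+B_3\,\omega_1\wedge\omega_2$. From the formula for $b$,
\[ B_3=X_1a_1+X_2a_2+k(s+ft)=t_3+D(s,a).\]
Wedging (\ref{eqn:conj}) with $\eta$ gives $(a+ib)\wedge\eta\wedge\omega=0$,
hence $(a+ib)\wedge d\omega=0$. The exterior derivative of (\ref{eqn:conj})
therefore reduces to $dt\wedge d\omega=db\wedge\omega$, that is,
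$(1-if)(t_1+it_2)=B_1+iB_2$.
\end{proof}

We call $(t,b)$ the {\bf conjugate} of $(s,a)$. When (\ref{eqn:db}) is wedged
with $dt$, the two terms $\pm ft_1t_2$ cancel. So if $a$ is defined on all
of~$M$, Stokes's theorem gives
\begin{equation}
\label{eqn:stokes}
0=\int_M dt\wedge db=\int_M\bigl(|dt|^2+D(s,a)\,t_3\bigr)\,\vol ,
\end{equation}
where $|dt|^2=t_1^2+t_2^2+t_3^2$. Define an operator on real functions by
\[ Pu=D(0,du)=X_1^2u+X_2^2u+X_3^2u-kfX_3u .\]
The conditions for $e^u\omega$ to be a $K$-Cartan structure form an
overdetermined system for~$u$. For $K\leq 0$ they reduce to a single equation.

\begin{prop}
\label{prop:liouville}
Let $K\leq 0$. Then $e^u\omega$ is a $K$-Cartan structure if and only if
\begin{equation}
\label{eqn:liouville}
\kappa-Pu=Ke^{2u}.
\end{equation}
\end{prop}

\begin{proof}
Let $(t,b)$ be the conjugate of $(1,-du)$. Then $t=f+u_3$ and
$D(1,-du)=\kappa-Pu$. The equation
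$d(e^u\omega)=i\omega_3\wedge e^u\omega$ can be written as
$d\omega=(-du+i\omega_3)\wedge\omega$, so it holds exactly when
$(t,b)=(0,\omega_3)$. In that case (\ref{eqn:db}) gives
$d\omega_3=(\kappa-Pu)\,\omega_1\wedge\omega_2$. Thus $e^u\omega$ is a
$K$-Cartan structure if and only if (\ref{eqn:liouville}) holds and $t=0$.

It remains to deduce $t=0$ from~(\ref{eqn:liouville}). The form
$\sigma=e^{2u}\omega_1\wedge\omega_2$ satisfies $d\sigma=2te^{2u}\,\vol$. By
(\ref{eqn:stokes}) and Stokes's theorem,
\[ \int_M|dt|^2\,\vol=-K\int_M dt\wedge\sigma=K\int_M t\,d\sigma
=2K\int_M t^2e^{2u}\,\vol\leq 0 .\]
So $t$ is constant, and the constant is zero because $\int_M d\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
The operator $P$ has the symbol of a Laplacian, so it is Fredholm of index
zero. It has no term of order zero. Hence $Pu\leq 0$ at a local maximum of~$u$,
and by the strong maximum principle $\ker P$ consists of the constants. The
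image of $P$ therefore has codimension one in $C^\infty(M)$ and does not
contain the function~$1$. So we can write
\[ \kappa=Pu_0+c,\qquad u_0\in C^\infty(M),\quad c\in\RR .\]

(i) {\em We have $c\leq 0$.} The last equation lifts to finite covers, so in
this step we may assume $b_1(M)\geq 3$. Let $V$ be the space of closed
$1$-forms $a$ with $D(0,a)=0$. Since $D(0,a+du)=D(0,a)+Pu$, the space $V$ maps
onto the kernel of a linear map $H^1(M;\RR)\rightarrow\mathrm{coker}\,P\cong\RR$.
Thus $\dim V\geq 2$.

For $a\in V$ let $(t,b)$ be the conjugate of $(0,a)$. By (\ref{eqn:stokes}),
$t$ is a constant. It depends linearly on~$a$, so we can choose $a\neq 0$ with
$t=0$. Then $db=0$ by (\ref{eqn:db}), and $(a+ib)\wedge\omega=0$
by~(\ref{eqn:conj}). Hence $a+ib=h\omega$ for a complex function
$h\not\equiv 0$, and $d(h\omega)=0$.

Near a maximum point $x$ of $|h|e^{-u_0}$ write $h=e^{v+i\theta}$. There
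$d\omega=-(dv+i\,d\theta)\wedge\omega$, so the conjugate of $(1,-dv)$ is
$(0,-d\theta)$. Now (\ref{eqn:db}) gives $D(1,-dv)=0$, that is, $Pv=\kappa$.
Since $v-u_0$ has a maximum at~$x$, we obtain $c=P(v-u_0)(x)\leq 0$.

\vspace{2mm}

(ii) {\em Existence.} If $c=0$, then $u_0$ solves (\ref{eqn:liouville}) with
$K=0$. If $c<0$, take $K=-1$ and $u=u_0+w$. The equation becomes
$Pw=c+e^{2u_0+2w}$. Choose positive constants $m$ and $\ell$ such that
\[ e^{2u_0-2m}\leq -c\leq e^{2u_0+2m}\leq \ell/2\qquad\mbox{on } M.\]
Looking at the extrema of $w$ gives
$\ell\|w\|_\infty\leq\|(\ell-P)w\|_\infty$. So $\ell-P$, which has index zero,
is invertible, and its inverse extends to $C^0(M)$ with norm at most $1/\ell$.
At each point of $M$, the function $y\mapsto \ell y-c-e^{2u_0+2y}$ has
derivative between $0$ and $\ell-\varepsilon$ on $[-m,m]$, for a uniform
$\varepsilon>0$, and it maps this interval into $[-\ell m,\ell m]$. Therefore
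\[ w\longmapsto(\ell-P)^{-1}\bigl(\ell w-c-e^{2u_0+2w}\bigr) \]
is a contraction of the ball $\{\|w\|_\infty\leq m\}$ in $C^0(M)$. Its fixed
point is a weak solution, which is smooth by elliptic regularity. With
Proposition~\ref{prop:liouville} this proves~(a).

\vspace{2mm}

(iii) {\em Uniqueness.} Two solutions $u,u'$ of (\ref{eqn:liouville}) satisfy
$P(u-u')=-K(e^{2u}-e^{2u'})$. For $K=0$ it follows that $u-u'$ is constant. For
$K=-1$, evaluation at a maximum of $u-u'$ shows $u\leq u'$, and by symmetry
$u=u'$.
\end{proof}

\section{Developing maps and Weil spaces}
\label{section:weil}

We return to $M=\pi\backslash\G$. A {\bf developing map} is a diffeomorphism
$F$ of $\G$ such that
\[ F\circ L_\gamma=L_{\rho(\gamma)}\circ F\qquad\mbox{for all }\gamma\in\pi ,\]
where $\rho\co\pi\rightarrow\G$ is a homomorphism, called the {\bf holonomy}
of~$F$. As $F$ conjugates the two actions, $\rho$ belongs to $\R(\pi,\G)$. The
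form $F^*\alpha$ descends to a $K$-Cartan structure on~$M$.

Let $\Dev$ be the set of developing maps. Let $A\subset\Diff(\G)$ be the group
generated by the $L_g$, the $R_\tau$ and, if $\G=\Et$, the scalings. It acts on
$\Dev$ by composition on the left. Here $L_g$ conjugates the holonomy, $R_\tau$
leaves it unchanged, and a scaling scales it. So $A$ also acts on the Weil
space, with quotient $\T^{\alg}(M)$.

\begin{lem}
\label{lem:dev}
The map $F\mapsto F^*\alpha$ induces a bijection
$A\backslash\Dev\rightarrow\Cc(M)$.
\end{lem}

\begin{proof}
The map is well defined, since elements of $A$ multiply $\alpha$ by constants.

By (B) and (F), a subgroup of finite index in $\pi$ maps onto $\ZZ^3$. So
Theorem~\ref{thm:unif} applies, and each homothety class contains a $K'$-Cartan
structure $\omega$ with $K'\in\{-1,0\}$. Let $\G'$ be the corresponding group,
with forms~$\alpha_j'$. On the universal cover $\G$ of $M$, the Maurer--Cartan
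equations (\ref{eqn:cartan}) integrate to a map $F\co\G\rightarrow\G'$ with
$F^*\alpha_j'=\omega_j$, unique up to left multiplication
\cite[Chapter~3]{shar97}. This is a local isometry between the complete metrics
$\sum\omega_j^2$ and $\sum(\alpha_j')^2$, hence a covering, hence a
diffeomorphism. By uniqueness, each $F\circ L_\gamma$ has the form
$L_{\rho(\gamma)}\circ F$, so $\pi$ is isomorphic to a lattice in~$\G'$.
Lattices in $\Et$ are virtually abelian by (B), and lattices in $\SLt$ are not,
by~(F). Thus $\G'=\G$ and $F\in\Dev$. This proves surjectivity.

If $F_1^*\alpha$ and $F_2^*\alpha$ are homothetic, then by
Theorem~\ref{thm:unif}(b) they differ by a complex constant, which has modulus
one if $K=-1$. After composing $F_1$ with an element of $A$, we may assume that
they are equal. Then $F_1^*\alpha_3=F_2^*\alpha_3$ as well, and so
$F_2=L_g\circ F_1$ for some~$g$.
\end{proof}

Next we show that every $\rho\in\R(\pi,\G)$ is a holonomy. For $\G=\Et$, an
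affine developing map is provided by~(B). For $\G=\SLt$, let $\pi^{\orb}$ be
the image of $\pi$ in $\PSL$. By (F), the centre of a lattice
$\Gamma\subset\SLt$ is $\Gamma\cap\langle\zeta\rangle$. This centre is
non-trivial, for otherwise the compact manifold $\Gamma\backslash\SLt$ would be
an infinite cover of a left-quotient of $\PSL$. An isomorphism preserves
centres, so each $\rho\in\R(\pi,\SLt)$ is a lift of some
$\orh\in\R(\pi^{\orb},\PSL)$. The following lemma therefore settles this case.

\begin{lem}
\label{lem:lift}
Every $\orh\in\R(\pi^{\orb},\PSL)$ lifts to a homomorphism
$\pi\rightarrow\SLt$, and every such lift is a holonomy.
\end{lem}

\begin{proof}
By (F), $\orh$ is conjugation by a diffeomorphism $\psi$ of~$\HH^2$. Identify
$\PSL$ with the bundle of tangent rays of $\HH^2$, so that left multiplication
becomes the action by differentials. The differential of $\psi$ is a
diffeomorphism of this bundle; lift it to a diffeomorphism $F_0$ of~$\SLt$. For
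$\gamma\in\pi$ with image $\overline{\gamma}\in\pi^{\orb}$, the map
$F_0L_\gamma F_0^{-1}$ covers left multiplication by $\orh(\overline{\gamma})$,
so it is itself a left multiplication. Thus $F_0$ is a developing map whose
holonomy $\rho_0$ lifts~$\orh$.

Any other lift has the form $\rho=\rho_0\zeta^\chi$ with
$\chi\in\Hom(\pi,\ZZ)$. Represent $\chi$ by a closed $1$-form $a$ on the closed
manifold $\rho_0(\pi)\backslash\SLt$. The flow $R_\tau$ is periodic there,
because $\rho_0(\pi)$ contains a non-trivial power of~$\zeta$. By averaging we
make $a$ invariant under the flow. Then $a(e_3)$ is constant by Cartan's
formula, and the constant is zero because
\[ \int a\wedge\alpha_1\wedge\alpha_2=-\int a\wedge d\alpha_3=0 .\]
So a primitive $H$ of $a$ on $\SLt$ is constant along the flow lines and
satisfies $H(\rho_0(\gamma)x)=H(x)+\chi(\gamma)$. Put $S(x)=R_{2\pi H(x)}(x)$.
This is a diffeomorphism, with inverse $x\mapsto R_{-2\pi H(x)}(x)$, and
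$S\circ L_{\rho_0(\gamma)}=L_{\rho(\gamma)}\circ S$. Hence $S\circ F_0$ has
holonomy~$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) {\em The bijections.} Let $N$ and $Z$ be the normaliser and the centraliser
of the deck group $\pi$ in $\Diff(\G)$. The group $N$ consists of the lifts of
diffeomorphisms of~$M$. Since $M$ is aspherical, a diffeomorphism has a lift in
$Z$ exactly when it is homotopic to the identity. By (W), the image of $Z$ in
$\Diff(M)$ is therefore $\Diff_0(M)$. Both groups act on $\Dev$ by composition
on the right, and Lemma~\ref{lem:dev} gives
\[ \T(M)=A\backslash\Dev/Z,\qquad \M(M)=A\backslash\Dev/N .\]

Now take the quotients in the other order. Two developing maps $F_1,F_2$ have
the same holonomy if and only if $F_1^{-1}F_2\in Z$. Their holonomies have the
same image, that is, they differ by an automorphism of~$\pi$, if and only if
$F_1^{-1}F_2\in N$. Since every point of the Weil space is a holonomy,
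\[ \Dev/Z=\R(\pi,\G),\qquad \Dev/N=\R(\pi,\G)/\Aut(\pi).\]
Dividing by $A$ yields both bijections, as inner automorphisms of $\pi$ act
trivially on $\T^{\alg}(M)$.

\vspace{2mm}

(ii) {\em Continuity.} It suffices to treat the first bijection, since the
second is a quotient of it. The operator $P$ and the function $\kappa$ depend
continuously on~$\omega$. For $K=-1$ the linearised operator $P-2e^{2u}$ is
invertible, by the maximum principle. For $K=0$ the map $(u,c)\mapsto Pu+c$ is
invertible once $u$ is required to vanish at a base point. By the implicit
function theorem in H\"older spaces, the Cartan structure $e^u\omega$ depends
continuously on~$\omega$. Its developing map with $F(1)=1$ is found by solving
ordinary differential equations along paths, so the holonomy
$\rho(\gamma)=F(\gamma)$ is continuous in $\omega$ too.

For the inverse we use the usual deformation argument, which goes back to
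Ehresmann and Weil~\cite{weil60}. Let $F\in\Dev$ have holonomy~$\rho_0$. Choose
a compactly supported smooth function $\lambda\geq 0$ on $\G$ with
$\sum_{\gamma\in\pi}\lambda(\gamma^{-1}x)=1$. For $\rho$ near $\rho_0$, let
$F_\rho(x)$ be the Riemannian centre of mass~\cite{karc77}, in a left-invariant
metric, of the points $\rho(\gamma)F(\gamma^{-1}x)$ with weights
$\lambda(\gamma^{-1}x)$. This construction is $\rho$-equivariant. On a compact
fundamental set only finitely many $\gamma$ contribute, and the corresponding
points are all close to $F(x)$. So $F_\rho$ is well defined and smooth, and it
tends to $F$ in $C^\infty_{\mathrm{loc}}$ as $\rho\rightarrow\rho_0$. For
$\rho$ near $\rho_0$, the form $F_\rho^*\alpha$ is thus a $K$-Cartan structure
on $M$ with holonomy~$\rho$, and it tends to $F^*\alpha$.
\end{proof}

\begin{rem}
\label{rem:W}
Theorem~\ref{thm:main} implies (W), so any proof has to quote or reprove that
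result. Indeed, by the theorem, a diffeomorphism homotopic to the identity can
be isotoped so that it preserves the homothety class of~$\alpha$. It then has a
lift in $A\cap Z$. Comparing volumes shows that this lift is $L_gR_\tau$, with
$g$ centralising~$\pi$. The centraliser of $\pi$ is $\langle\zeta\rangle$ in
$\SLt$, and it is $\{0\}\times 2\pi\ZZ$ or $\CC\times 2\pi\ZZ$ in~$\Et$. In
each case $L_gR_\tau$ is joined to the identity within~$Z$.
\end{rem}

\section{$\SLt$-geometry}
\label{section:sl}

Let $\G=\SLt$, and let $g$ be the genus of the orbifold
$O_M=\pi^{\orb}\backslash\HH^2$. Write the centre of $\pi$ as
$\langle\zeta^r\rangle$ with $r>0$. Then $M$ is a fibrewise $r$-fold cover of
the unit tangent bundle of $O_M$, so $r=|\chi^{\orb}(O_M)/e|$, where $e$ is the
Euler number of $M\rightarrow O_M$.

We use the following facts from classical Teichm\"uller theory,
see~\cite{masi75}. Conjugation makes $\R(\pi^{\orb},\PSL)$ a principal
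$\PSL$-bundle over a disjoint union $\T(O_M)$ of two cells, one for each
orientation. The group $\Out(\pi^{\orb})$ acts properly discontinuously on
$\T(O_M)$, with quotient $\M(O_M)$.

\begin{cor}[{\cite[Thm.~4.11]{gego02}}]
The map $\T(M)\rightarrow\T(O_M)$ is a trivial principal $\ZZ^{2g}$-bundle, and
\[ \M(M)=\bigl(\T(M)/r\ZZ^{2g}\bigr)/\Out(\pi^{\orb}).\]
In this sense $\M(M)\rightarrow\M(O_M)$ is a branched covering of
degree~$r^{2g}$.
\end{cor}

\begin{proof}
In the proof of Lemma~\ref{lem:lift}, the map $F_0$ normalises
$\langle\zeta\rangle$ and the function $H$ is invariant under the flow. Hence
every $\chi\in\Hom(\pi,\ZZ)$ vanishes on $\zeta^r$, and every
$\rho\in\R(\pi,\SLt)$ sends $\zeta^r$ to $\zeta^{\pm r}$. In particular,
$\Hom(\pi,\ZZ)=\Hom(\pi^{\orb},\ZZ)=\ZZ^{2g}$.

By that lemma, $\R(\pi,\SLt)\rightarrow\R(\pi^{\orb},\PSL)$ is onto, and its
fibres are free $\ZZ^{2g}$-orbits. Lifting the images of generators
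continuously gives local sections, because the relators take values in the
discrete group $\langle\zeta\rangle$. This principal bundle is equivariant
under conjugation, so it descends to $\T(O_M)$. Over a union of two cells it is
trivial.

The kernel of $\Aut(\pi)\rightarrow\Aut(\pi^{\orb})$ consists of the maps
$\gamma\mapsto\gamma\zeta^{r\chi(\gamma)}$, and its orbits on $\T(M)$ are those
of $r\ZZ^{2g}$. It remains to lift a given automorphism of $\pi^{\orb}$
to~$\pi$. By Lemma~\ref{lem:lift} it lifts to an embedding
$\rho\co\pi\rightarrow\pi\langle\zeta\rangle$. Composing with the projection to
$\pi\langle\zeta\rangle/\pi=\ZZ_r$, $\zeta\mapsto 1$, gives a homomorphism that
kills the centre of~$\pi$, and hence a homomorphism
$\delta\co\pi^{\orb}\rightarrow\ZZ_r$.

A rotation in $\pi^{\orb}$ through the angle $2\pi/m$ has a lift
$q\in\pi\langle\zeta\rangle$ with $q^m=\zeta^{\pm 1}$, so $m$ is a unit
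modulo~$r$. Therefore $\delta$ kills all torsion. It factors through the
fundamental group of the surface underlying $O_M$, and so is the reduction of
some $\chi\in\ZZ^{2g}$. Then $\rho\zeta^{-\chi}$ maps $\pi$ to itself and is
bijective on the centre and on $\pi^{\orb}$. It is the required automorphism.
\end{proof}

\section{$\Et$-geometry}
\label{section:e}

For $k\in\{1,2,3,4,6\}$ let $M_k$ be the orientable torus bundle over the
circle whose monodromy has order~$k$. The space of lattices
$\Lambda\subset\CC$ modulo $\CC^*$ is $\mathrm{PSL}_2\ZZ\backslash\HH^2$. As in
\cite{gego02}, we write $\mathrm{SL}_2\ZZ\backslash(\HH^2\times T^2)$ for the
space of pairs $(\Lambda,z)$, $z\in\CC/\Lambda$, modulo~$\CC^*$. Let
$\NN=\{1,2,\ldots\}$.

\begin{cor}[{\cite[Thm.~5.2]{gego02}}]
The compact left-quotients of $\Et$ are the $M_k$, and
\begin{align*}
\M(M_1)&=\NN\times\mathrm{SL}_2\ZZ\backslash(\HH^2\times T^2),\\
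\M(M_2)&=\{r\in\NN\co r\mbox{ odd}\}\times\mathrm{PSL}_2\ZZ\backslash\HH^2,\\
\M(M_k)&=\{r\in\NN\co r\equiv\pm 1\bmod k\}\qquad (k=3,4,6).
\end{align*}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $\M(M)$ is the space of lattices $\Gamma\cong\pi$ in
$\Et$ modulo conjugation and scaling. By (B), the $\theta$-coordinates of a
lattice $\Gamma$ form a group $\theta_0\ZZ$, where $\theta_0=2\pi r/k$ with
$r,k\in\NN$ coprime, and $\Lambda=\Gamma\cap\CC$ is a plane lattice invariant
under $e^{i\theta_0}$. The group $\Gamma$ is generated by $\Lambda$ and an
element $(z,\theta_0)$, with $z$ unique modulo~$\Lambda$. Conversely, all such
data define lattices.

Invariance of $\Lambda$ forces $k\in\{1,2,3,4,6\}$, and hence
$r\equiv\pm 1\bmod k$. For $k\geq 3$ it also determines $\Lambda$ up to a
complex factor. It follows that $\Gamma\backslash\Et\cong M_k$. The
abelianisation $\ZZ\oplus\Lambda/(1-e^{i\theta_0})\Lambda$ of $\Gamma$
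distinguishes the five values of~$k$.

Scalings and conjugations by the elements $(0,\theta)$ together give the action
of $\CC^*$ on $(\Lambda,z)$. Conjugation by $(w,0)$ adds $(1-e^{i\theta_0})w$
to~$z$. This has no effect if $k=1$, and it removes the parameter $z$ if $k>1$.
The remaining parameters are the ones listed.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{acs17} D. Angella, S. Calamai and C. Spotti,
On the Chern--Yamabe problem,
{\it Math. Res. Lett.} {\bf 24} (2017), 645--677.

\bibitem{bhpv04} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
{\it Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{boot91} M. Boileau and J.-P. Otal,
Scindements de Heegaard et groupe des hom\'eotopies des petites vari\'et\'es de
Seifert, {\it Invent. Math.} {\bf 106} (1991), 85--107.

\bibitem{brun96} M. Brunella, On transversely holomorphic flows I,
{\it Invent. Math.} {\bf 126} (1996), 265--279.

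\bibitem{char86} L. S. Charlap, {\it Bieberbach Groups and Flat Manifolds},
Springer, 1986.

\bibitem{gaud84} P. Gauduchon,
La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte,
{\it Math. Ann.} {\bf 267} (1984), 495--518.

\bibitem{gego95} H. Geiges and J. Gonzalo,
Contact geometry and complex surfaces,
{\it Invent. Math.} {\bf 121} (1995), 147--209.

\bibitem{gego02} H. Geiges and J. Gonzalo, Moduli of contact circles,
{\it J. Reine Angew. Math.} {\bf 551} (2002), 41--85; arXiv:math/0107099.

\bibitem{gego12} H. Geiges and J. Gonzalo,
Generalised spin structures on $2$-dimensional orbifolds,
{\it Osaka J. Math.} {\bf 49} (2012), 449--470.

\bibitem{gego16} H. Geiges and J. Gonzalo,
Transversely holomorphic flows and contact circles on spherical $3$-manifolds,
{\it Enseign. Math.} {\bf 62} (2016), 527--567.

\bibitem{ghys96} \'E. Ghys, On transversely holomorphic flows II,
{\it Invent. Math.} {\bf 126} (1996), 281--286.

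\bibitem{hitc87} N. J. Hitchin,
The self-duality equations on a Riemann surface,
{\it Proc. London Math. Soc.} {\bf 55} (1987), 59--126.

\bibitem{karc77} H. Karcher,
Riemannian center of mass and mollifier smoothing,
{\it Comm. Pure Appl. Math.} {\bf 30} (1977), 509--541.

\bibitem{kawa74} J. L. Kazdan and F. W. Warner,
Curvature functions for compact $2$-manifolds,
{\it Ann. of Math.} {\bf 99} (1974), 14--47.

\bibitem{klr85} R. Kulkarni, K. B. Lee and F. Raymond,
Deformation spaces for Seifert manifolds, in: {\it Geometry and Topology},
Lecture Notes in Math. 1167, Springer, 1985, 180--216.

\bibitem{macb67} A. M. Macbeath,
The classification of non-euclidean plane crystallographic groups,
{\it Canad. J. Math.} {\bf 19} (1967), 1192--1205.

\bibitem{masi75} A. M. Macbeath and D. Singerman,
Spaces of subgroups and Teichm\"uller space,
{\it Proc. London Math. Soc.} {\bf 31} (1975), 211--256.

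\bibitem{mcso13} D. McCullough and T. Soma,
The Smale conjecture for Seifert fibered spaces with hyperbolic base orbifold,
{\it J. Differential Geom.} {\bf 93} (2013), 327--353.

\bibitem{scot83} P. Scott, The geometries of $3$-manifolds,
{\it Bull. London Math. Soc.} {\bf 15} (1983), 401--487.

\bibitem{scot85} P. Scott,
Homotopy implies isotopy for some Seifert fibre spaces,
{\it Topology} {\bf 24} (1985), 341--351.

\bibitem{shar97} R. W. Sharpe, {\it Differential Geometry},
Graduate Texts in Math. 166, Springer, 1997.

\bibitem{simp88} C. T. Simpson,
Constructing variations of Hodge structure using Yang--Mills theory and
applications to uniformization,
{\it J. Amer. Math. Soc.} {\bf 1} (1988), 867--918.

\bibitem{wald68} F. Waldhausen,
On irreducible $3$-manifolds which are sufficiently large,
{\it Ann. of Math.} {\bf 87} (1968), 56--88.

\bibitem{weil60} A. Weil, On discrete subgroups of Lie groups,
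{\it Ann. of Math.} {\bf 72} (1960), 369--384.

\bibitem{zvc80} H. Zieschang, E. Vogt and H.-D. Coldewey,
{\it Surfaces and Planar Discontinuous Groups},
Lecture Notes in Math. 835, Springer, 1980.

\end{thebibliography}

\end{document}
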